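\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title{Non-fixation for Potts coarsening in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $q$-state Potts ferromagnet on $\mathbb{Z}^2$ after a quench from infinite to zero temperature. For $q\geq 3$ the dynamics has many absorbing states made of finite rectangular domains, and for large $q$ domain growth is seen to stall in simulations. We prove that for every $q\geq 4$ the system nevertheless does not converge: almost surely, a positive density of sites change color infinitely often. More generally, from any i.i.d.\ initial state that uses all the colors, the only possible limit is a constant configuration. The case $q=3$ is left open.
\end{abstract}

\section{Introduction}

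A basic question about a spin system quenched to zero temperature is whether each spin eventually stops moving. For the Ising model on $\mathbb{Z}^2$ with symmetric initial state, Nanda, Newman and Stein \cite{NNS00} showed that it does not. In that model the only absorbing states are unions of infinite stripes, and ergodicity excludes these as limits.

With three or more colors this obstruction disappears. Junctions of domain walls can be stable, and there are absorbing states in which every domain is a finite rectangle. Pinning of domain growth in systems with many ground states was predicted by Lifshitz \cite{L62} and Safran \cite{S81}, and blocking is observed on the square lattice when $q$ is large \cite{DOS96}. Simulations on finite tori find ground states, static mosaics, and states with \emph{blinkers}, which are sites that change forever at no cost in energy \cite{SKR01,OKR13}. We know of no earlier theorem, for any $q\geq3$, that decides whether the infinite system converges. Here we decide it for all $q\geq4$.

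Our starting point is the work of Damron, Kogan, Newman and Sidoravicius on Ising slabs \cite{DKNS13}. We take from it the plan of disproving fixation by enclosing a blinker in a frozen scaffold, and we use the same energy balance, which goes back to \cite{NNS00}. In a slab, a finite scaffold can be frozen whatever happens around it, so it is enough to find one in the initial state. For the $\pm J$ spin glass on $\mathbb{Z}^2$, a suitable finite pattern of couplings can be used instead \cite{GNS00}. Neither device is available for the Potts ferromagnet, since any finite pattern can be eroded from a corner by its surroundings.

We therefore build the scaffold after its surroundings have frozen. Until then, a large box has to imitate, as seen from outside, what it would have done anyway. We have no bound on the number of moves this takes, so the imitation must waste no energy. The energy balance shows that a reservoir that fits inside the box is then large enough.

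\subsection{The model and definitions}

A configuration is an element $\sigma$ of $\{1,\ldots,q\}^{\mathbb{Z}^2}$, and its energy is the (formal) number of nearest neighbor edges whose endpoints have different colors. Let $n_x(a)$ be the number of neighbors of $x$ with color $a$. The \emph{move} that recolors $x$ with $a\neq\sigma_x$ changes the energy by $n_x(\sigma_x)-n_x(a)$. We call it \emph{allowed} if this is at most $0$ and \emph{neutral} if it equals $0$. A site is \emph{stable} if no move at that site is allowed.

We use the zero-temperature Glauber dynamics of \cite{OKR13}, in which $x$ takes the color $a$ at rate
\[
\begin{cases}
1 & \text{if } n_x(a)>n_x(\sigma_x),\\
1/2 & \text{if } n_x(a)=n_x(\sigma_x),\\
0 & \text{if } n_x(a)<n_x(\sigma_x).
\end{cases}
\]
The initial colors are i.i.d., color $a$ having probability $m_a>0$. The quench from infinite temperature is the case $m_1=\cdots=m_q=1/q$.

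To construct the process, give each pair $(x,a)$ a rate one Poisson clock and each ring a fair coin. At a ring, the move is made if it lowers the energy, or if it is neutral and the coin shows heads. The \emph{data} at $x$ are its initial color, clocks and coins. Write $\omega$ for the data at all sites and $\mathbb{P}$ for their law. We discard a null set and assume that:
\begin{itemize}
\item no two rings are simultaneous and none occurs at an integer time;
\item every clock rings with heads at arbitrarily large times;
\item from any $(x,t)$, only finitely many sites can be reached by paths that run backward in time and step to a neighbor only at rings of the current site.
\end{itemize}
The last property is standard, and it implies that exactly one trajectory $\sigma(t)$ obeys the rules. It survives a change of the data at finitely many sites, as one sees by following a path from its last visit to those sites.

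The system \emph{fixates} if almost surely every site changes color finitely often.

\section{Main results}

The first theorem says that the system cannot freeze into a mosaic.

\begin{thm}\label{thm: main}
Let $q\geq4$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item There is a color $a$ such that almost surely every site has color $a$ at all large times.
\item Almost surely, a positive density of sites change color infinitely often.
\end{enumerate}
If $m_1=\cdots=m_q$, then (ii) holds.
\end{thm}

We deduce this in Section~\ref{sec: main} from the next theorem, which is proved in Section~\ref{sec: surgery}. Let $D_n=[0,n+1]^2$; here and below, intervals of sites are intervals of integers.

\begin{thm}\label{thm: surgery}
Let $q\geq4$ and suppose that the system fixates. There are events $G_n$ with $\mathbb{P}(G_n)\to1$ such that the following holds for every $\omega\in G_n$. Let $T$ be a positive integer, and let $\xi$ be any coloring of $D_n$ that is constant on some square of side at least $n/2$. Resample the data in $D_n$ and keep the rest of $\omega$. Then with positive probability the new trajectory $\sigma'$ satisfies
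\[
\sigma'_x(t)=\sigma_x(t)\ \text{ for all } x\notin D_n,\ t\leq T,
\qquad\text{and}\qquad \sigma'(T)=\xi\ \text{ on } D_n .
\]
\end{thm}

This is a local modification statement in the spirit of the finite energy arguments of percolation theory \cite{NS81}. The point is that $n$ does not depend on $T$.

The values $1$ and $1/2$ of the rates play no role, so the results also hold for Metropolis dynamics. We do use that every allowed move has positive rate, and so we do not cover the heat-bath rule, which only selects among the most frequent neighboring colors. Both proofs need a fourth color. We also do not decide whether, in case (ii), some sites freeze.

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

If the system does not fixate, (ii) holds by the ergodic theorem. If it fixates, let $\eta$ be the limit. When $\eta(0,0)$ is almost surely constant we are in case (i), which symmetry excludes if the $m_a$ are equal. So we assume for the rest of this section that the system fixates and that $\eta(0,0)$ takes at least two values with positive probability, and we seek a contradiction.

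The limit $\eta$ is a function of i.i.d.\ data that commutes with the symmetries of $\mathbb{Z}^2$. In particular it is ergodic under each coordinate shift. Almost surely, then, every color that appears in $\eta$ appears on every horizontal and vertical half-line.

Call a configuration a \emph{mosaic} if it has the following two properties.
\begin{enumerate}
\item[(R)] Every site has a horizontal neighbor and a vertical neighbor of its own color.
\item[(P)] If two diagonally opposite sites of a $2\times2$ block have the same color, then the block is monochromatic.
\end{enumerate}
Every site of a mosaic is stable. Indeed, it has two neighbors of its own color by (R), and if the other two share a color, then by (P) that color is its own.

A \emph{wall} is a dual edge separating two different colors. A \emph{long corner} is a dual vertex from which three consecutive walls run in a horizontal direction and three in a vertical direction.

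\begin{lma}\label{lma: mosaic}
Almost surely, $\eta$ is a mosaic and has a long corner.
\end{lma}

\begin{proof}
Every site is stable in $\eta$, because its clocks ring with heads after it and its neighbors have stopped changing. A stable site has at least two neighbors of its own color and cannot have two of any one other color. This gives (P).

Suppose that $x$ has no horizontal neighbor of its own color. Then both vertical neighbors have its color, and by (P) they have no horizontal neighbor of that color either. By induction the column of $x$ is monochromatic, which is impossible. The vertical case is the same, so (R) holds.

Call a maximal straight run of walls a \emph{segment}. Walls exist, and by (R) a given dual edge is a wall with probability less than one. By ergodicity all segments are therefore finite. A dual vertex cannot meet exactly one wall, and by (P) it cannot meet exactly two perpendicular walls. So a perpendicular segment $S'$ passes through each end of a segment $S$. Moreover $S'$ extends at least two steps on each side of $S$. Otherwise the segment through an end of $S'$ would face $S$ across a single site, contrary to (R). In particular $S'$ has length at least $4$.

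Suppose there is no long corner. Then each end of a segment of length at least $3$ is the midpoint of a segment of length exactly $4$. Take a segment of length $4$, and choose dual coordinates in which its ends are $(\pm2,0)$. The segments through these points end at $(\pm2,\pm2)$. Hence $(2,2)$ and $(-2,2)$ are midpoints of two collinear segments of length $4$. These share the endpoint $(0,2)$, which contradicts their maximality.
\end{proof}

The next lemma provides the scaffold.

\begin{lma}\label{lma: scaffold}
There are events $A_n$ with $\liminf_n\mathbb{P}(A_n)>0$ on which one can find a configuration $\xi$, a site $v\in[2,n-1]^2$ and two colors such that:
\begin{enumerate}[(a)]
\item $\xi=\eta$ outside $D_n$, and $\xi$ is constant on a square in $D_n$ of side at least $n/2$;
\item $v$ has one of the two colors, and it has two neighbors of each of them;
\item every other site is stable, whichever of the two colors is placed at $v$.
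\end{enumerate}
\end{lma}

\begin{proof}
\emph{The corners.} By Lemma~\ref{lma: mosaic} and symmetry, with positive probability
\begin{equation}\label{eq: corner}
\eta(x,0)\neq\eta(x,1)\quad\text{and}\quad\eta(0,x)\neq\eta(1,x)\qquad\text{for } x=1,2,3 .
\end{equation}
On this event, (R) gives
\begin{equation}\label{eq: double}
\eta(x,-1)=\eta(x,0)\quad\text{and}\quad\eta(-1,x)=\eta(0,x)\qquad\text{for } x=1,2,3 .
\end{equation}
Let $c=\eta(1,1)$. By (R), the sites $(2,1)$ and $(1,2)$ also have color $c$. By \eqref{eq: corner} and (P), none of the sites $(x,0)$ and $(0,x)$ with $0\leq x\leq3$ has color $c$. Define $k$ and $\ell$ by
\[
k+2=\min\{x\geq1:\eta(x,-1)=c\},\qquad \ell+2=\min\{y\geq1:\eta(-1,y)=c\}.
\]
They are finite, and by \eqref{eq: double} they are at least $2$.

There are countably many finite patterns. So we can fix $c,k,\ell$, the number $r=k+\ell+20$, and a pattern on $[-1,r]^2$ with these features that occurs in $\eta$ with some probability $\alpha>0$. Let $A_n$ be the event that this pattern occurs together with its three images under the reflections $x\mapsto n+1-x$ and $y\mapsto n+1-y$. Approximating each of the four events by one that depends on the data at finitely many sites, we get $\mathbb{P}(A_n)\to\alpha^4$. We work on $A_n$ with $n$ large.

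\medskip\noindent
\emph{The boundary layer.} Let $B=[1,n]^2$. Put $\xi=\eta$ outside $D_n$ and at the four corners of $D_n$. Give each remaining site of $D_n\setminus B$ the color of its neighbor outside $D_n$. By \eqref{eq: double}, this changes nothing within distance $3$ of a corner.

A $2\times2$ block disjoint from $B$ is now either colored as in $\eta$, or has two equal rows or two equal columns. So it satisfies (P). Every site outside $B$ satisfies (R), using neighbors outside $B$. For example, $(x,0)$ and $(x,-1)$ agree for $1\leq x\leq n$. The site $(x,0)$ inherits a horizontal neighbor of its color from row $-1$ if $2\leq x\leq n-1$, and keeps the one it had in $\eta$ if $x=1$ or $n$.

\medskip\noindent
\emph{The rim.} Since $q\geq4$, we can choose colors
\[
b\notin\{c,\eta(k+1,-1)\},\qquad b'\notin\{c,b,\eta(-1,\ell+1)\},\qquad z\notin\{c,b,b'\}.
\]
Give color $c$ to $[1,k]\times[1,\ell]$ and to its three mirror images.

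Next we color the strip $[k+1,n-k]\times[1,\ell]$. Write $u(x)=\xi(x,0)$, and call $\{x,x+1\}\subset[k+1,n-k]$ a \emph{jump} if $u(x)\neq u(x+1)$. The jumps are disjoint by (R). The first is $\{k+1,k+2\}$ and the last is its mirror image. Label these two with $b$. Label every other jump with the smallest color that differs from $z$ and from both values of $u$ on it. Give column $x$ of the strip the label $f(x)$ of the last jump that begins at or before $x$.

The runs of $f$ have length at least $2$, and $f$ avoids $z$. If $\{j,j+1\}$ is the jump that determines $f(x)$, then by (R) each of $u(x-1),u(x),u(x+1)$ equals $u(j)$ or $u(j+1)$. Therefore
\begin{equation}\label{eq: avoid}
f(x)\notin\{u(x-1),u(x),u(x+1)\}.
\end{equation}
Color the top strip by the same rule, again from left to right, using row $n+1$. Color the left strip $[1,k]\times[\ell+1,n-\ell]$ and the right strip in the analogous way, with $b'$ in place of $b$. On $A_n$, the top and bottom strips have the same colors in columns $k+1,\ldots,r-1$.

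\medskip\noindent
\emph{The center.} It remains to color $[k+1,n-k]\times[\ell+1,n-\ell]$. Call $i$ \emph{good} if $f$ takes at most two values on $[i-1,i+2]$. As runs have length at least $2$, at least one of any two consecutive indices is good. Choose good indices $i\in\{k+3,k+4\}$ and $j\in\{i+7,i+8\}$.

The parts of the center in columns $\{i,i+1\}$ and $\{j,j+1\}$ are the two \emph{posts}. Give each post a color different from $z$ and from the at most two colors that it touches in the top and bottom strips. Give color $z$ to the three remaining rectangles of the center. The rightmost of them contains a square of side at least $n/2$. Let $h=\lfloor n/2\rfloor$. If the two posts have the same color, recolor rows $h-4,\ldots,h+4$ of the right post with another color different from $z$.

We check that this is a mosaic. We have cut $\mathbb{Z}^2$ into pieces: the complement of $B$, four corner rectangles, four strips, two posts and three rectangles of color $z$. Both (R) and (P) hold within each piece. Sites of different pieces at $\ell^\infty$-distance $1$ have different colors. This follows from the definition of $k$ and $\ell$, from \eqref{eq: avoid}, from the fact that $c,b,b',z$ are distinct, and from the choice of labels and post colors. So a diagonal pair of equal color lies in one piece. Its block then lies in the same piece, unless the pair is $\{(1,0),(0,1)\}$ or a mirror image. But those two sites have different colors, by \eqref{eq: corner} and (P) for $\eta$.

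\medskip\noindent
\emph{The blinker.} Rename the colors so that $z=4$, the left post has color $1$, and the right post has color $2$ near row $h$. There are five or six columns between the posts. Replace rows $h-2,\ldots,h+2$ of these columns by the boxed pattern in Figure~\ref{fig: blinker}, repeating its last column if there are six. Give $v$ color $1$. This defines $\xi$, and (a) and (b) hold.

\begin{figure}[ht]
\[
\begin{array}{c|ccccc|c}
1&4&4&4&4&4&2\\ \hline
1&3&3&1&1&1&2\\
1&3&3&1&1&1&2\\
1&2&2&v&1&1&2\\
1&2&2&2&3&3&2\\
1&2&2&2&3&3&2\\ \hline
1&4&4&4&4&4&2
\end{array}
\]
\caption{The blinker $v$. The outer columns belong to the two posts.}
\label{fig: blinker}
\end{figure}

Every site other than $v$ satisfies (R) without using $v$, and every block not containing $v$ satisfies (P). So only the eight sites around $v$ need to be checked for (c). Each neighbor of $v$ has, besides $v$, two neighbors of its own color and one of color $3$. The two diagonal sites of color $3$ have neighbors colored $3,3,1,2$. The other two diagonal sites agree with all their neighbors. All eight are stable whether $v$ has color $1$ or $2$.
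\end{proof}

To finish the proof of Theorem~\ref{thm: main}, fix $n$ with $\mathbb{P}(A_n\cap G_n)>0$ and let $\omega\in A_n\cap G_n$. Take $\xi$ and $v$ from Lemma~\ref{lma: scaffold}. Choose an integer $T\geq1$ after which no site within distance $2$ of $D_n$ changes in $\sigma$. Resample the data in $D_n$. By Theorem~\ref{thm: surgery}, with positive probability $\sigma'(T)$ equals $\xi$ on $D_n$ and $\sigma(T)$ elsewhere.

On this event, continue the trajectory after time $T$ as follows. Sites outside $D_n$ follow $\sigma$, sites of $D_n\setminus\{v\}$ do not move, and $v$ switches between its two colors as its clocks and coins dictate. This continuation obeys the rules. Indeed, the sites in or adjacent to $D_n$, other than $v$, are stable by (c) and do not move, while all remaining sites see the same neighbors as in $\sigma$. By uniqueness, the continuation is $\sigma'$, and so $v$ changes color infinitely often.

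The resampled data again have law $\mathbb{P}$. Thus with positive probability some site changes color infinitely often, contradicting fixation. \qed

\section{Proof of Theorem~\ref{thm: surgery}}\label{sec: surgery}

Let $H$ be the number of disagreeing edges with at least one endpoint in $D_n$. Let $\Phi_n(t)$ be the net change of $H$ caused, up to time $t$, by moves at sites \emph{outside} $D_n$. We first show that this exchange of energy is small compared with the volume, however many moves take place.

\begin{lma}\label{lma: flux}
If the system fixates, then $n^{-2}\,\mathbb{E}\sup_{t\geq0}|\Phi_n(t)|\to0$.
\end{lma}

\begin{proof}
Let $e(t)$ be the expected number of disagreeing edges among the two that leave the origin to the right and upward. Consider the changes in these two edges caused by their other endpoints. By translation invariance, they have the same expectation as the changes that the origin causes in its other two edges. Hence $e(s)-e(t)$ is the expected energy released by moves at the origin during $(s,t]$. So $e$ is nonincreasing, and the total energy $R_x(s)$ released at $x$ after time $s$ satisfies
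\[
\mathbb{E}R_x(s)=e(s)-e(\infty)\to0\qquad\text{as } s\to\infty .
\]

Fix $s$. Each of the $4(n+2)$ sites adjacent to $D_n$ has exactly one neighbor in $D_n$. For $t\leq s$, therefore, $|\Phi_n(t)|$ is at most the number of rings at these sites before time $s$, which has mean $4(n+2)qs$. For $t>s$, the difference $\Phi_n(t)-\Phi_n(s)$ equals $H(t)-H(s)$ plus the energy released in $D_n$ during $(s,t]$. Thus
\[
|\Phi_n(t)-\Phi_n(s)|\leq4(n+2)+\sum_{x\in D_n}\Big(4\cdot\mathbf{1}\{x\text{ changes after } s\}+R_x(s)\Big).
\]
It follows that
\[
\limsup_{n\to\infty}n^{-2}\,\mathbb{E}\sup_t|\Phi_n(t)|\leq4\,\mathbb{P}(0\text{ changes after } s)+\mathbb{E}R_0(s).
\]
The right side tends to $0$ as $s\to\infty$.
\end{proof}

For large $n$ we take $G_n=\{\sup_t|\Phi_n(t)|\leq n^2/400\}$, and for small $n$ we take $G_n$ empty. Fix $\omega\in G_n$, $T$ and $\xi$. We will prescribe an initial coloring of $D_n$ and a finite schedule of allowed moves in $D_n$. Energy will be stored in a long wire, which acts like the demon of Creutz \cite{C83}. It will be carried to the boundary by a chain of dominoes, using the pattern ``prepare, use, undo'' of reversible computation \cite{B73}.

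\medskip\noindent
\emph{The layout.} Take a square of side at least $n/2$ on which $\xi$ has a constant color $z$, and remove its three outer layers to get a square $Q$. Let $p=\lfloor n/25\rfloor$. Dilate a Hamiltonian cycle of the $2p\times2p$ grid by a factor $5$. This gives a cycle of $20p^2$ sites in which only consecutive sites are adjacent. Place it so that it and all its neighbors lie in $Q$.

One of the dilated edges lies in the bottom row of the cycle. Let $P_1$ be the domino formed by the two middle sites of that edge. The rest of the cycle is the \emph{wire} $w_1,\ldots,w_M$, and $M\geq n^2/40$ for large $n$.

Add disjoint dominoes $P_2,\ldots,P_N$ in the following order.
\begin{enumerate}
\item Stack horizontal dominoes directly below $P_1$, down to the bottom row of $D_n$.
\item Cover the rest of the bottom two rows of $D_n$ by vertical dominoes, working outward from the stack.
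\item Cover the rest of the two leftmost and two rightmost columns by horizontal dominoes, working upward.
\item Cover the rest of the top two rows by vertical dominoes, from left to right.
\end{enumerate}
Then $N\leq6n$, and the dominoes contain every site of $D_n$ that has a neighbor outside $D_n$. For $j\geq2$, each site of $P_j$ has a neighbor in an earlier domino. We choose one and call it the \emph{driver} of that site.

The sites of $D_n$ outside the wire and the dominoes are \emph{passive}. Those in $Q$ get color $q$, and the others get their color in $\xi$. They do not move until the last step. Each wire site has two passive neighbors of color $q$, and each site of $P_1$ has one.

\medskip\noindent
\emph{The wire.} The wire uses only the colors $1,\ldots,q-1$, which we regard as residues modulo $q-1$. Its \emph{increments} are the $M-1$ differences between consecutive colors, and its \emph{charge} $K$ is the number of nonzero increments. Initially we make every domino bichromatic. We color the wire so that $|K-M/2|\leq1$ and every residue occurs at least twice as an increment. Let $H_0$ be the resulting value of $H$.

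Edges between the wire and passive sites always disagree, and at most $8N$ edges touch a domino. So $H-K$ varies by at most $8N$. For large $n$, it follows that
\begin{equation}\label{eq: charge}
|H-H_0|\leq M/5\quad\text{implies}\quad M/4\leq K\leq3M/4 .
\end{equation}
Three operations on the wire can be carried out by neutral moves.

\begin{itemize}
\item \emph{Permuting.} Recoloring one of $w_2,\ldots,w_{M-1}$ can exchange the two increments next to it. So the increments can be put in any order.

\item \emph{Setting an end.} Suppose every residue occurs as an increment. Then $w_1$ can be changed from its color $a$ to any $a'\neq q$. To do so, look at its neighbor in $P_1$, and permute so that $w_2$ has color $a'$ if that neighbor has color $a$, color $a$ if it has color $a'$, and a color outside $\{a,a',q\}$ otherwise. Here we use $q\geq4$. The move at $w_1$ is now neutral, and it alters the value of just one increment. The same applies to $w_M$.

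\item \emph{Refreshing.} Suppose a site of $P_1$ has color $q$. A nonzero increment at that end of the wire can then be changed to any other nonzero value by recoloring the end site. If $M/4\leq K\leq3M/4$, we can combine this with permuting to make every residue occur at least four times.
\end{itemize}

Call a configuration \emph{$j$-ready} if the passive sites have their assigned colors, the wire avoids color $q$, every residue occurs at least twice as an increment, $|H-H_0|\leq M/5$, and $P_1,\ldots,P_j$ are bichromatic. The colors of later dominoes and of sites outside $D_n$ are otherwise unrestricted.

\begin{lma}\label{lma: control}
From a $j$-ready configuration, $P_j$ can be given any ordered pair of distinct colors by finitely many neutral moves in the wire and $P_1\cup\cdots\cup P_j$. The result is $j$-ready, and it differs from the original configuration only on $P_j$ and the wire.
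\end{lma}

\begin{proof}
Any two ordered pairs of distinct colors are joined by a sequence of such pairs in which one entry changes at a time. So it is enough to change one site $y\in P_j$ from $a$ to $a'$ when the other site has a color $g\notin\{a,a'\}$. Neutral moves preserve $H$, so the bounds on $K$ in \eqref{eq: charge} hold throughout.

Let $j=1$, and say that $y$ is adjacent to $w_1$. Its other three neighbors have colors $g$, $q$ and $\beta$, where $\beta$ is the color of its neighbor in $P_2$.

If $g=q$, set $w_1$ to $a'$ if $\beta=a$, to $a$ if $\beta=a'$, and to a color outside $\{a,a',q\}$ otherwise. The move from $a$ to $a'$ is then neutral. Make it and refresh.

If $g\neq q$, then $y$ can pass in either direction between $q$ and any color $d\notin\{g,q\}$ with at most two settings of $w_1$:
\begin{itemize}
\item If $\beta\neq q$, set $w_1$ to $g$ if $\beta=d$ and to $d$ otherwise. Then $y$ has exactly one neighbor of color $q$ and one of color $d$.
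\item If $\beta=q$, go through $g$. The move between $q$ and $g$ is neutral when $w_1$ has color $g$, and the move between $g$ and $d$ is neutral when $w_1$ has color $d$.
\end{itemize}
So we take $y$ from $a$ to $q$, refresh, and take $y$ from $q$ to $a'$, omitting a passage if $a$ or $a'$ equals $q$. At most two settings precede the refreshing, and readiness makes them possible. At most two follow it, so every residue still occurs at least twice at the end.

Now let $j\geq2$, and suppose the driver of $y$ lies in $P_i$, where $i<j$. By induction we can give the driver any color, whatever the colors on $P_j$. This leaves the other three neighbors of $y$ as they were, because the second site of $P_i$ is not adjacent to $y$. Let $\nu(d)$ count the color $d$ among those three neighbors.

If $|\nu(d)-\nu(d')|\leq1$, we can make the move of $y$ from $d$ to $d'$ neutral. Give the driver the less frequent of the two colors, or a third color if the counts are equal. Since one of the three neighbors has color $g$, this applies to $a,a'$ unless $\{\nu(a),\nu(a')\}=\{0,2\}$. In that case $\nu(g)=1$, and we move $y$ from $a$ to $g$ and then from $g$ to $a'$. Finally we use the induction hypothesis once more to restore $P_i$.
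\end{proof}

\noindent
\emph{Imitating the history.} Let $t_1<\cdots<t_L$ be the times before $T$ at which a clock rings at a site outside $D_n$ and adjacent to it, and let $t_0=0$. Let $x_i$ be the site that rings at $t_i$, and $y_i$ its neighbor in $D_n$. During $(t_{i-1},t_i)$, use Lemma~\ref{lma: control} to give $y_i$ the color $\sigma_{y_i}(t_i)$.

Every site outside $D_n$ then sees, at each of its rings, the same neighbors as in $\sigma$. So it makes the same moves. Our own moves are neutral, and the ring at $t_i$ changes $H$ by the same amount as in $\sigma$. Just after $t_i$ we therefore have
\[
H-H_0=\Phi_n(t_i).
\]
On $G_n$ this is at most $n^2/400\leq M/10$ in absolute value. Hence the configuration is again $N$-ready, and the next step can be carried out.

\medskip\noindent
\emph{Writing $\xi$.} During $(t_L,T)$, treat the dominoes $P_N,P_{N-1},\ldots,P_2$ in this order. If $\xi$ is bichromatic on $P_j$, apply Lemma~\ref{lma: control}. If $\xi$ equals $a$ on both sites, use the lemma to give color $a$ to one of them, and then to the driver of the other. The second site now has at least two neighbors of color $a$. Recoloring it with $a$ is thus allowed, and lowers $H$ by at most $4$.

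Throughout, $|H-H_0|\leq M/10+4N\leq M/5$. So after $P_j$ is treated the configuration is $(j-1)$-ready, and $P_j$ is not touched in the treatment of the remaining dominoes.

The configuration now agrees with $\xi$ on $D_n\setminus Q$. In particular, all sites bordering $Q$ have color $z$. Give color $z$ to the sites of $Q$ row by row from the bottom, going from left to right. Each such move is allowed, since the left and lower neighbors already have color $z$. We have reached $\xi$.

\medskip
Altogether we have prescribed an initial coloring of $D_n$ and, in each of finitely many open time intervals, a finite sequence of allowed moves. With positive probability, the resampled data have this initial coloring and their rings before time $T$ are exactly these moves, in the prescribed order and intervals, all with heads. On that event the trajectory we have described obeys the rules on $[0,T]$, so by uniqueness it is $\sigma'$. \qed

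\end{document}
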